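\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\large\bf Sharp Completeness Bounds for Supersymmetric Coherent States}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
ABSTRACT
\end{center}

\begin{quotation}
Supersymmetry gives coherent states for any potential with a known ground
state. We determine how nearly these states resolve the identity. Let $\kappa$
be the smallest condition number of an integral of their projectors against a
positive measure. In one dimension $D\le\kappa\le2D$, where $D$ measures how
far the ground state is from being log-concave, and both bounds are attained.
Every single well, including the linear potential, has $\kappa\le2$, and the
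constant $2$ is optimal. Nieto's double well has $\sqrt e<\kappa\le2\sqrt e$.
For the central potentials $r^\gamma$, the bound $\kappa\le2$ holds in every
dimension when $\gamma\ge2$, while $\kappa$ grows at least exponentially with
the dimension when $0<\gamma<2$. For hydrogen, $\kappa$ is infinite.
\end{quotation}

\section{Background}

The minimum-uncertainty method of Nieto and Simmons \cite{ns} carries coherent
states from the harmonic oscillator to other solvable potentials. Nieto
\cite{nieto} later treated a double well and the linear potential by a
construction that needs only the ground state.

Take $H=-\partial^2+V(z)$, with the ground-state energy subtracted from $V$,
and write the unnormalized ground state as $\psi_0=e^{-W}$. Then
\begin{equation}
V=(W')^2-W'',\qquad H=A^\dagger A,\qquad A=\partial+W'. \label{ric}
\end{equation}
The solutions of $A\chi_\alpha=\alpha\chi_\alpha$ are
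\begin{equation}
\chi_\alpha(z)=\exp[\alpha z-W(z)]. \label{cs}
\end{equation}
Since $A=X+iP$ with $X=W'$ and $P=-i\partial$, they solve the
minimum-uncertainty equation for this pair. In $n$ dimensions one reads
$\alpha z$ as $\alpha\cdot z$ with $\alpha\in\C^n$, and
$V=|\nabla W|^2-\Delta W$.

Bergeron and Valance \cite{bv} had studied the states (\ref{cs}) as an
overcomplete family for general one-dimensional Hamiltonians. Molski
\cite{molski} obtained them for several molecular potentials. For the
trigonometric P\"oschl--Teller potentials they resolve the identity exactly
\cite{bgsy}.

This last property is Klauder's basic requirement on coherent states
\cite{klauder}, because it lets one expand every state in them. It is not
established in \cite{nieto}, and it is our subject here.

\section{The completeness conundrum}

We shall see that neither the double well nor the linear potential admits an
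exact resolution of the identity by the states (\ref{cs}). One must therefore
ask how close one can come.

Let $\Omega$ be an open interval or $\R^n$, and let $W$ be real and continuous
on $\Omega$. Suppose that a positive Borel measure $\nu$ on $\C^n$ satisfies
\begin{equation}
a\|f\|^2\le\int|\langle\chi_\alpha|f\rangle|^2\,d\nu(\alpha)\le b\|f\|^2,
\qquad 0<a\le b<\infty, \label{frame}
\end{equation}
for all compactly supported $f\in L^2(\Omega)$. The states are then said to
form a continuous frame \cite{aag}. Define
\begin{equation}
\kappa=\inf\,b/a ,
\end{equation}
where the infimum runs over all such measures, and put $\kappa=\infty$ if there
are none. An exact resolution has $a=b$. If $\kappa\le2$, a suitable integral
of the projectors lies within $1/3$ of the identity in operator norm.

If $W/|z|\to\infty$ at infinity, as it does for confining potentials, every
$\chi_\alpha$ is normalizable. The normalization can then be absorbed into
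$\nu$, and (\ref{frame}) extends to all of $L^2$ by continuity. In other cases
our definition also allows non-normalizable $\chi_\alpha$, which only
strengthens the lower bounds on $\kappa$.

The closest general result comes from complex analysis. In our language, the
weighted Paley--Wiener theorem of Lutsenko and Yulmukhametov \cite{ly} gives
(\ref{frame}) for convex $W$ on an interval, with an explicit measure and
absolute constants. So the finiteness of $\kappa$ for a convex $W$ of one
variable should be credited to them. Yulmukhametov \cite{yul} obtained a
version on bounded convex domains in $\R^n$, under restrictions on the weight.
There are related approximation theorems for positive power series
\cite{ek,ad}.

We go beyond these results in two main ways.
\begin{enumerate}
\item In one dimension we find the best universal constant, which is $2$. More
generally, we give optimal upper and lower bounds on $\kappa$ in terms of the
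non-convexity of $W$ (Theorems \ref{line} and \ref{wells}).
\item For central potentials we determine $\kappa$ to within the same factor
$2$ in every dimension. This gives a dimension-independent bound for anharmonic
oscillators, and the exact range of power laws for which such a bound holds
(Theorems \ref{radial} and \ref{power}).
\end{enumerate}
To our knowledge these results are new. Section \ref{tools} contains the tools
and Section \ref{oned} the one-dimensional theorems. Section \ref{examples}
returns to the potentials of \cite{nieto}, and Section \ref{central} treats
higher dimensions.

\section{Laplace transforms and a factor of two}
\label{tools}

By a \emph{Laplace transform} we always mean a function
$L(z)=\int e^{s\cdot z}d\mu(s)$, where $\mu$ is a positive measure on $\R^n$.
Such a function is convex, and $\ln L$ is convex by H\"older's inequality.

We first reduce the problem to one about $L$. The ``if'' part of the next lemma
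is the usual Plancherel computation. The converse shows that nothing is gained
by letting the measure depend on the momentum.

\begin{lemma}\label{reduce}
A measure $\nu$ satisfying (\ref{frame}) exists if and only if some Laplace
transform satisfies
\begin{equation}
a\le e^{-2W}L\le b\quad\mbox{on }\Omega. \label{sand}
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=s/2+ip$. Plancherel's theorem gives
\begin{equation}
\int|\langle\chi_\alpha|f\rangle|^2\,\frac{d\mu(s)\,dp}{(2\pi)^n}
=\int_\Omega|f|^2e^{-2W}L\,dz . \label{planch}
\end{equation}
Hence (\ref{sand}) implies (\ref{frame}).

Conversely, let $\nu$ satisfy (\ref{frame}). Replacing $f$ by
$e^{-it\cdot z}f$ shows that the translate of $\nu$ under $p\to p+t$ has the
same bounds. So does the average $\nu_T$ of these translates over
$t\in[-T,T]^n$. For $h\in C_c^\infty(\Omega)$ put
\[
\hat h(\alpha)=\int e^{\bar\alpha\cdot z}h\,dz=\langle\chi_\alpha|e^Wh\rangle .
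\]
Every point of $\C^n$ has a neighborhood on which some $|\hat h|\ge1$. The
translates therefore have uniformly bounded mass on each compact set, and
$\nu_T$ converges vaguely along a sequence $T\to\infty$. A fixed shift of the
cube changes a fraction $O(1/T)$ of it, so the limit is invariant under
translations of $p$. It thus has the form $d\mu(s)\,dp/(2\pi)^n$.

Since $\widehat{\partial_jh}=-\bar\alpha_j\hat h$, we have
\[
\int|\alpha|^2|\hat h|^2d\nu_T\le b\,\|e^W\nabla h\|^2 .
\]
The tails of $\int|\hat h|^2d\nu_T$ are therefore uniformly small, and this
integral passes to the limit. By (\ref{planch}),
\[
a\int|h|^2e^{2W}\le\int|h|^2L\le b\int|h|^2e^{2W}.
\]
So the convex function $L$ is finite almost everywhere in $\Omega$, and hence
finite and continuous there. Concentrating $h$ at a point gives (\ref{sand}).
\end{proof}

We also need a standard compactness property.

\begin{lemma}\label{compact}
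A sequence of Laplace transforms $L_j$ that is bounded at each point of
$\Omega$ has a subsequence converging pointwise on $\Omega$ to a Laplace
transform. Consequently a finite $\kappa$ is attained, and
$\kappa(W)\le\liminf\kappa(W_j)$ whenever $W_j\to W$ pointwise.
\end{lemma}

\begin{proof}
For $z\in\Omega$ and small $\epsilon>0$,
\[
\int e^{s\cdot z+\epsilon|s|}d\mu_j(s)\le\sum_{v\in\{\pm1\}^n}L_j(z+\epsilon v),
\]
and the right side is bounded in $j$. Thus a subsequence of the $\mu_j$
converges vaguely, and the integrals defining $L_j(z)$ have uniformly small
tails. This proves the first assertion. For the others, apply it to transforms
with $1\le e^{-2W_j}L_j\le\kappa(W_j)+1/j$, taking $W_j=W$ for attainment.
\end{proof}

The constant $2$ comes from the next lemma. Rather than guess a measure, we
choose it as one chooses an equilibrium charge, with potential equal to $1$
wherever there is charge. Both steps are borrowed from potential theory. The
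first is a finite form of Kishi's existence theorem for non-symmetric kernels
\cite{kishi}. The second is the nearest-point argument of Ugaheri's maximum
principle \cite{ugaheri}.

\begin{lemma}\label{two}
Let $y_1,\dots,y_N$ be distinct points of an interval $J$. Let
$k_j:J\to[0,1]$ be nondecreasing up to $y_j$ and nonincreasing after it, with
$k_j(y_j)=1$. Then there are $c_j\ge0$ such that $m=\sum_jc_jk_j$ satisfies
\[
m(y_i)\ge1\ \mbox{ for all }i,\qquad m\le2\ \mbox{ on }J.
\]
\end{lemma}

\begin{proof}
By Brouwer's theorem on the cube $[0,1]^N$, the equations
\begin{equation}
c_i=\max\Big\{0,\;1-\sum_{j\ne i}c_jk_j(y_i)\Big\} \label{fix}
\end{equation}
have a solution. It satisfies $m(y_i)\ge1$, with equality whenever $c_i>0$.

Fix $z\in J$ and consider the terms with $c_j>0$ and $y_j\le z$. If there are
any, let $y_i$ be the largest of these points. Each such term is nonincreasing
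on $[y_i,z]$, so their sum at $z$ is at most $m(y_i)=1$. In the same way, the
terms with $y_j>z$ contribute at most $1$.
\end{proof}

\section{Demonstrating the sharp bound in one dimension}
\label{oned}

Let $\Omega$ be an interval, and let $\breve W$ be the greatest convex function
below $W$. Put
\begin{equation}
D=\exp\Big[2\sup_\Omega\,(W-\breve W)\Big],
\end{equation}
with $D=\infty$ if no convex function lies below $W$. Thus $D=1$ exactly when
$\psi_0$ is log-concave.

\begin{theorem}\label{line}
For every continuous $W$ on an open interval,
\begin{equation}
D\le\kappa\le2D .
\end{equation}
For each finite value of $D\ge1$, both equalities occur.
\end{theorem}

\begin{proof}
If (\ref{sand}) holds, then $\frac12\ln(L/b)$ is a convex function between
$W-\frac12\ln(b/a)$ and $W$. Hence $D\le b/a$, which is the lower bound.

For the upper bound assume $D<\infty$. Take a dense sequence of distinct points
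$y_j\in\Omega$, let $q_j$ be the right derivative of $\breve W$ at $y_j$, and
set
\[
k_j(z)=\exp\big\{-2[\breve W(z)-\breve W(y_j)-q_j(z-y_j)]\big\}.
\]
The expression in square brackets is convex, with minimum $0$ at $y_j$. So
Lemma \ref{two} applies to the first $N$ points and gives a function $m_N$.

Now $L_N=e^{2\breve W}m_N$ is a nonnegative combination of the exponentials
$e^{2q_jz}$. It is at most $2e^{2\breve W}$ everywhere, and at least
$e^{2\breve W}$ at $y_1,\dots,y_N$. Lemma \ref{compact} and continuity give a
Laplace transform with
\begin{equation}
e^{2\breve W}\le L\le2e^{2\breve W}\quad\mbox{on }\Omega. \label{approx}
\end{equation}
Then $1/D\le e^{-2W}L\le2$, so $\kappa\le2D$.

For the equality cases, take $\Omega=\R$, fix $d\ge1$, and put
$B(z)=\frac12(\ln d)\sin^2(z^2)$.

First let $W=z^2+B$. The spacing of the zeros of $B$ tends to zero at infinity,
so $\breve W-z^2$ is nonnegative and tends to zero. Hence $D=d$. The Gaussian
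Laplace transform $L=e^{2z^2}$ gives $\kappa\le d$, so $\kappa=D$.

Next let $W=|z|+B$. Here $\breve W=|z|$ and again $D=d$. The upper bound in
(\ref{sand}) forces $\mu$ to be supported in $[-2,2]$. Therefore
$e^{-2|z|}L(z)\to\mu(\{\pm2\})$ as $z\to\pm\infty$. Taking the limit along the
maxima of $B$ gives $\mu(\{\pm2\})\ge ad$. Thus $b\ge L(0)\ge2ad$, and
$\kappa=2D$.
\end{proof}

In particular, every positive log-convex function on an open interval is within
a factor $2$ of a Laplace transform, and no smaller factor will do.

The measure constructed above may be singular. This is easily remedied when
$\Omega=\R$ and $W/|z|\to\infty$, since $s\mapsto e^{sz-2W}$ is then continuous
in the supremum norm. Smoothing the part of $\mu$ in each unit interval over a
small enough range gives a measure with a density, whose ratio $b/a$ is as close
to the original one as we please.

To apply Theorem \ref{line} one need not know the ground state. Let $V$ be
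continuous on $\Omega$. By a ground state we mean a positive, square-integrable
solution of $\psi_0''=V\psi_0$ that tends to zero at any finite endpoint. Call
$V$ a \emph{single well} if it is nonincreasing to the left of some point and
nondecreasing to the right of it. The point may be an endpoint.

\begin{theorem}\label{wells}
Let $V$ have a ground state.

(a) If $V$ is a single well, then $\kappa\le2$. No smaller constant holds for
all smooth, even, confining single wells on $\R$.

(b) If $V$ is nonincreasing near the left end of $\Omega$ and nondecreasing
near the right end, then $\kappa<\infty$.
\end{theorem}

\begin{proof}
Log-concavity of ground states is classical for convex potentials \cite{bl}. We
use an elementary one-dimensional form of it: if $V$ is nondecreasing from $y$
onward, then $W''(y)\ge0$.

For $V(y)\le0$ this is immediate from (\ref{ric}). Otherwise write $V(y)=k^2$
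with $k>0$. The function $u=\psi_0'+k\psi_0$ satisfies $u'\ge ku$ to the right
of $y$. If $u(y)>0$, then $(e^{kz}\psi_0)'\ge Ce^{2kz}$ there, with $C>0$. In
that case $\psi_0$ can neither vanish at a finite endpoint nor be square
integrable at infinity. So $u(y)\le0$, which says that $W'(y)\ge k$. Now
(\ref{ric}) gives $W''(y)\ge0$. The mirror statement holds on the left.

For a single well it follows that $W$ is convex, so $D=1$ and $\kappa\le2$.

In case (b), $W$ is convex near both ends, and it tends to $+\infty$ there by
the conditions on $\psi_0$. Choose $z_-<z_+$ in these two regions, with
$W'(z_-)<0<W'(z_+)$. The function that is $0$ on $[z_-,z_+]$ and $W-W(z_\pm)$
beyond $z_\pm$ is convex and differs from $W$ by a bounded amount. Hence
$D<\infty$.

It remains to prove optimality in (a). For $0<\lambda\le\frac12$ take
\[
W=\lambda\ln(2\cosh z),\qquad
V=\lambda^2-\frac{\lambda(\lambda+1)}{\cosh^2z}.
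\]
As in the previous proof, (\ref{sand}) forces $\mu(\{\pm2\lambda\})\ge a$.
Evaluation at $z=0$ gives $\kappa\ge2^{1-2\lambda}$.

Now add $\epsilon z^2$ to $W$. On $z>0$ the new $W'$ is positive and increasing
and the new $W''$ is decreasing. So the new potential is a smooth, even,
confining single well. By Lemma \ref{compact}, the lower limit of its $\kappa$
as $\epsilon\to0$ is at least $2^{1-2\lambda}$. Finally let $\lambda\to0$.
\end{proof}

When $\kappa$ is small, a small deformation makes the resolution exact. The
following holds in any dimension.

\begin{corollary}
Suppose that $\kappa<\infty$ and that all $\chi_\alpha$ are normalizable. Then
there is a real-analytic convex function $\widetilde W$ whose coherent states
$\tilde\chi_\alpha=e^{\alpha\cdot z-\widetilde W}$ resolve the identity exactly
and satisfy
\begin{equation}
\frac{|\langle\tilde\chi_\alpha|\chi_\alpha\rangle|^2}
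{\|\tilde\chi_\alpha\|^2\,\|\chi_\alpha\|^2}
\ge\frac{4\sqrt\kappa}{(1+\sqrt\kappa)^2}
\qquad\mbox{for every }\alpha. \label{fid}
\end{equation}
\end{corollary}

\begin{proof}
Take an optimal $L$ and put $\widetilde W=\frac12\ln L$. Exactness follows from
(\ref{planch}). We have $\tilde\chi_\alpha=Y\chi_\alpha$, where $Y=e^WL^{-1/2}$
takes values in an interval $[u,v]$ with $v/u=\sqrt\kappa$. As in the
Kantorovich inequality, average $(Y-u)(v-Y)\ge0$ in the normalized state
$\chi_\alpha$. This gives
\[
\langle Y^2\rangle\le(u+v)\langle Y\rangle-uv
\le\frac{(u+v)^2}{4uv}\langle Y\rangle^2 .
\]
The left side of (\ref{fid}) equals $\langle Y\rangle^2/\langle Y^2\rangle$.
\end{proof}

\section{The double-well, linear, and volcano potentials}
\label{examples}

We first show that exact resolutions are exceptional.

\begin{theorem}\label{rigid}
Let $V$ be continuous on $\R$, have a ground state, and agree with a polynomial
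on some open interval. Then $\kappa=1$ if and only if $V$ is a harmonic
oscillator.
\end{theorem}

\begin{proof}
For the oscillator, $e^{2W}$ is the Laplace transform of a Gaussian.

Conversely, let $\kappa=1$. By Lemmas \ref{reduce} and \ref{compact}, $e^{2W}$
equals a Laplace transform $L$. Since $L$ is finite on $\R$, it is entire. So
$V$ is real-analytic, and is a polynomial on all of $\R$.

It follows that $\psi_0$ is entire, and Gronwall's inequality along rays shows
that it has finite order. It has no complex zeros, because $L\psi_0^2=1$. By
Hadamard's factorization theorem $W$ is a polynomial.

Now $\exp[2W(it)-2W(0)]$ is the characteristic function of the probability
measure $\mu/L(0)$. Marcinkiewicz's theorem \cite{marc} states that the
exponential of a polynomial of degree greater than two is never a
characteristic function. Hence $W$ is quadratic.
\end{proof}

\noindent{\bf The double well.} The example of \cite{nieto} is
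\[
W=-\tfrac12z^2+\tfrac14z^4,\qquad V=1-2z^2-2z^4+z^6 .
\]
Here $\breve W=-\frac14$ on $[-1,1]$ and $\breve W=W$ elsewhere, so
$D=\sqrt e$. If $\kappa$ were equal to $D$, an optimal $L$ with $b=1$ would have
$L(\pm1)\le e^{-1/2}\le L(0)$. Being convex and analytic, $L$ would be
constant, contrary to (\ref{sand}). Therefore
\begin{equation}
\sqrt e<\kappa\le2\sqrt e .
\end{equation}
The fidelity in (\ref{fid}) exceeds $0.91$ for every $\alpha$.

\medskip
\noindent{\bf The linear potential.} Here $V=|z|-\lambda_0$ and
$\psi_0=\mathrm{Ai}(|z|-\lambda_0)$, where $-\lambda_0$ is the first zero of
$\mathrm{Ai}'$. Theorems \ref{wells} and \ref{rigid} give
\begin{equation}
1<\kappa\le2 .
\end{equation}
As for every confining single well, the fidelity in (\ref{fid}) is at least
$12\sqrt2-16>0.97$. The bound $\kappa\le2$ also holds for a particle bouncing
on a hard floor.

\medskip
\noindent{\bf The volcanoes.} Both volcano potentials of \cite{nieto} have a
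$W$ that grows like a positive multiple of $\ln|z|$. A convex function below
such a $W$ is constant. Hence $D=\kappa=\infty$, and no measure makes their
states a frame.

\section{Central potentials in higher dimensions}
\label{central}

Now let $\Omega=\R^n$ with $n\ge2$, and let $W$ depend only on $r=|z|$.
Averaging over rotations preserves (\ref{sand}), so we may take
\begin{equation}
L(r)=\int_{[0,\infty)}G(sr)\,d\rho(s), \label{radL}
\end{equation}
where $G(t)$ is the mean of $e^{t\omega_1}$ over unit vectors $\omega$. We use
the standard formulas \cite{watson}
\begin{align*}
G(t)&=\Gamma(n/2)\,(2/t)^{n/2-1}I_{n/2-1}(t)\\
&=1+\frac{t^2}{2n}+\frac{t^4}{8n(n+2)}+\cdots
=\prod_{l\ge1}\Big(1+\frac{t^2}{j_l^2}\Big),
\end{align*}
where the $j_l$ are the positive zeros of $J_{n/2-1}$. Comparing coefficients
gives $\sum j_l^{-2}=1/(2n)$ and $\sum j_l^{-4}=1/[2n^2(n+2)]$. Hence
\begin{equation}
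\frac{t^2}{2n}-\frac{t^4}{4n^3}\le\ln G(t)\le\frac{t^2}{2n}. \label{lnG}
\end{equation}

For $\tau\ge0$ and $r>0$ define
\begin{equation}
\beta(\tau,r)=\partial_r\ln G(\sqrt\tau\,r)
=\sum_l\frac{2\tau r}{j_l^2+\tau r^2}.
\end{equation}
As a function of $\tau$, it is concave and increases from $0$ to $\infty$, with
$\partial_\tau\beta>0$. Also, $\beta(\tau,r)/r$ is nonincreasing in $r$.

Call a function $U\in C[0,\infty)\cap C^1(0,\infty)$ \emph{Bessel-convex} if
\begin{equation}
2U'(r)=\beta(\tau(r),r)\quad\mbox{with $\tau(r)\ge0$ nondecreasing.}
\end{equation}
Writing $\osc=\sup-\inf$, let $D_n$ be the infimum of $\exp[2\osc(W-U)]$ over
all Bessel-convex $U$.

\begin{theorem}\label{radial}
For every continuous central $W$ and every $n\ge2$,
\begin{equation}
D_n\le\kappa\le2D_n .
\end{equation}
Suppose also that $W\ge cr$ for some $c>0$ and all large $r$. Then
$\kappa<\infty$ if and only if $W+\frac{n-1}4\ln r$ differs from a convex
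function by a bounded amount on $r>1$.
\end{theorem}

\begin{proof}
Let $U$ be Bessel-convex. For $y>0$ put
\[
k_y(r)=e^{2U(y)-2U(r)}\,
\frac{G(\sqrt{\tau(y)}\,r)}{G(\sqrt{\tau(y)}\,y)} .
\]
Then $k_y(y)=1$. The logarithmic derivative
$\beta(\tau(y),r)-\beta(\tau(r),r)$ is nonnegative for $r<y$ and nonpositive
for $r>y$. Moreover $e^{2U}k_y$ is a Laplace transform on $\R^n$. The argument
that gave (\ref{approx}) now gives $e^{2U}\le L\le2e^{2U}$. Hence
$\kappa\le2D_n$.

For the lower bound it suffices to show that $\frac12\ln L$ is Bessel-convex
for every finite nonzero $L$ of the form (\ref{radL}). Put $\ell=\ln L$, and let
$\langle\cdot\rangle$ denote the mean with respect to $G(sr)\,d\rho(s)/L(r)$.
Define $\tau(r)$ by
\[
\beta(\tau(r),r)=\ell'(r)=\langle\beta(s^2,r)\rangle .
\]
It is $C^1$ by the implicit function theorem. By concavity and Jensen's
inequality, $\tau(r)\le\langle s^2\rangle$. Since $\Delta G(sr)=s^2G(sr)$,
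\[
\partial_r\beta+\beta^2+\frac{n-1}r\beta=\tau,\qquad
\ell''+(\ell')^2+\frac{n-1}r\ell'=\langle s^2\rangle .
\]
Subtracting these at $\tau=\tau(r)$ gives
$\tau'\,\partial_\tau\beta=\langle s^2\rangle-\tau\ge0$, as required.

For the last assertion, write $\asymp$ when a ratio is bounded above and below
by positive constants. The asymptotics of $I_{n/2-1}$ give
\begin{equation}
G(sr)\asymp(sr)^{-(n-1)/2}e^{sr}\qquad(s\ge c,\ r\ge1). \label{asym}
\end{equation}
Suppose $L\asymp e^{2W}$. The range $s<c$ contributes
$O(e^{cr})=o(e^{2W})$ to (\ref{radL}), so
\[
r^{(n-1)/2}e^{2W}\asymp\int_{s\ge c}e^{sr}s^{-(n-1)/2}d\rho(s)\qquad(r\ge1).
\]
The right side is log-convex, which proves necessity.

Conversely, under the stated condition Theorem \ref{line} on $(1,\infty)$ gives
$r^{(n-1)/2}e^{2W}\asymp\int e^{sr}d\mu(s)$. The range $s<c$ again contributes
$O(e^{cr})$ for large $r$. Put $d\rho=s^{(n-1)/2}d\mu$ on $s\ge c$. By
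(\ref{asym}), the resulting $L$ satisfies $L\asymp e^{2W}$ for large $r$. Since
$L$ is positive and nondecreasing, the same holds for all $r$.
\end{proof}

We now translate this into conditions on the potential. As before, the
ground-state energy is subtracted from $V$.

\begin{theorem}\label{power}
Let $n\ge2$.

(a) If $V$ is a nonconstant, nondecreasing, convex function of $r^2$, then
$\kappa\le2$. This includes $r^\gamma$ for $\gamma\ge2$, and all nonconstant
polynomials in $r^2$ with nonnegative coefficients.

(b) If $V=r^\gamma-E$ with $0<\gamma<2$, then
$e^{c_\gamma n}\le\kappa<\infty$, where $c_\gamma>0$ depends only on $\gamma$.

(c) For the hydrogen potential $V=1-(n-1)/r$, one has $\kappa=\infty$.
\end{theorem}

\begin{proof}
In (a) and (b) the ground state is central, and $w=W'$ satisfies
\begin{equation}
(r^{n-1}w)'=r^{n-1}(w^2-V),\qquad w(0)=0. \label{radric}
\end{equation}
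We claim that $w\ge0$. Indeed, $(r^{n-1}\psi_0')'=r^{n-1}V\psi_0$ and $V$ is
nondecreasing. If $\psi_0'$ were positive at some point, then $V$ would be
positive from there on. So would $\psi_0'$, contradicting normalizability.

\medskip
(a) We show that $u=w/r$ is nondecreasing, by a Wronskian comparison of the
kind used in level-ordering theorems \cite{bgm}. From (\ref{radric}),
\[
ru'=r^2u^2-nu-V.
\]
Suppose $u'(r_0)<0$. Put $c=u(r_0)\ge0$ and $Q=V-c^2r^2+nc$, so that
$Q(r_0)>0$. Since $Q$ is convex in $r^2$, it is positive on all of $(0,r_0]$ or
on all of $[r_0,\infty)$. Now
\[
F=r^n\psi_0\,e^{-cr^2/2}(c-u)\quad\mbox{satisfies}\quad
F'=r^{n-1}Q\,\psi_0\,e^{-cr^2/2}.
\]
The first alternative contradicts $F(0)=F(r_0)=0$. The second makes $F$ positive
and increasing beyond $r_0$. That is also impossible, because
$F\le c\,r^n\psi_0(0)e^{-cr^2/2}$ and this bound tends to zero.

Define $\tau(r)$ by $2w(r)=\beta(\tau(r),r)$. For $r_1<r_2$,
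\[
\frac{\beta(\tau(r_2),r_2)}{r_2}=2u(r_2)\ge2u(r_1)
=\frac{\beta(\tau(r_1),r_1)}{r_1}\ge\frac{\beta(\tau(r_1),r_2)}{r_2}.
\]
So $\tau(r_2)\ge\tau(r_1)$. Thus $W$ is Bessel-convex, $D_n=1$, and
$\kappa\le2$.

\medskip
(b) The function $v=r^{(n-1)/2}\psi_0$ solves $v''=Qv$, where now
$Q=V+(n-1)(n-3)/(4r^2)$. At infinity $Q$ is positive and
$Q^{-1/4}(Q^{-1/4})''$ is absolutely integrable. The Liouville--Green theorem
\cite[Ch.~6]{olver} then gives $v\sim CQ^{-1/4}\exp(-\int^r\sqrt Q)$. Therefore
\[
W+\tfrac{n-1}4\ln r=\int^r\!\sqrt Q+\tfrac14\ln Q+\tfrac34(n-1)\ln r+O(1).
\]
The second derivative of the explicit part is asymptotic to
$\frac\gamma2r^{\gamma/2-1}>0$. By Theorem \ref{radial}, $\kappa<\infty$.

For the lower bound we compare $W$ with $\frac12\ln L$ at three radii. Put
$R=n^{2/(\gamma+2)}$, so that $R^\gamma=n^2/R^2$. A Gaussian trial state with
mean square radius $R^2$ gives
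\[
0<E\le\frac{n^2}{4R^2}+R^\gamma\le\frac{2n^2}{R^2}.
\]
Integrating (\ref{radric}),
\[
w(r)=\frac{Er}n-\frac{r^{\gamma+1}}{n+\gamma}+r^{1-n}\int_0^rt^{n-1}w(t)^2dt .
\]
Near the origin $0\le w<2Er/n$. As long as this bound holds, the last term is
at most $4E^2r^3/n^3$, which is less than $Er/n$ for $r\le R/3$. So the bound
persists on $(0,R/3]$. On that interval $\phi=2W-2W(0)$ satisfies
\[
\phi(r)=\frac{Er^2}n-\frac{2r^{\gamma+2}}{(n+\gamma)(\gamma+2)}+\theta(r),
\qquad0\le\theta(r)\le\frac{2E^2r^4}{n^3}.
\]

Since $\gamma<2$, we can fix $0<\epsilon\le1/6$, depending only on $\gamma$,
with $(2^\gamma-1)\epsilon^{\gamma-2}>532$. Take $r=\epsilon R$. Then
$\phi(r)\le2Er^2/n\le4n\epsilon^2$. Using $(n+\gamma)(\gamma+2)\le8n$, we also
get
\begin{equation}
4\phi(r)-\phi(2r)\ge n\big[(2^\gamma-1)\epsilon^{\gamma+2}-128\epsilon^4\big]
>404\,n\epsilon^4 . \label{defect}
\end{equation}

Let $L$ be an optimal central transform, with $\ell$ and $\tau$ as in the proof
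of Theorem \ref{radial}. Put $\delta=\ln\kappa=\osc(\ell-\phi)$ and
$x=\ell(r)-\ell(0)\ge0$. Since $\tau$ is nondecreasing, (\ref{lnG}) gives
\[
x\le\ln G(\sqrt{\tau(r)}\,r)\le\frac{\tau(r)r^2}{2n}.
\]
Hence $\tau\ge2nx/r^2$ throughout $[r,2r]$. Integrating $\ell'$ over this
interval and using (\ref{lnG}) again,
\[
\ell(2r)-\ell(r)\ge\ln G(2\sqrt{2nx})-\ln G(\sqrt{2nx})\ge3x-\frac{16x^2}n .
\]
Increments of $\ell$ and $\phi$ differ by at most $\delta$, so
\[
4\phi(r)-\phi(2r)\le4\delta+\frac{16x^2}n,\qquad x\le\phi(r)+\delta .
\]
If $\delta\le n\epsilon^4$, then $x\le5n\epsilon^2$ and
$4\phi(r)-\phi(2r)\le404\,n\epsilon^4$. This contradicts (\ref{defect}). So (b)
holds with $c_\gamma=\epsilon^4$.

\medskip
(c) Here $W=r$. At the midpoint of $[2,T]$, the function $r+\frac{n-1}4\ln r$
exceeds its chord by an amount that tends to infinity with $T$. It is therefore
not within a bounded distance of a convex function, and Theorem \ref{radial}
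gives $\kappa=\infty$.
\end{proof}

Part (c) shows that convexity of $W$, which gives $\kappa\le2$ on the line, does
not even give a frame when $n\ge2$. Among the power laws $r^\gamma$ with
$\gamma>0$, the harmonic oscillator is exactly the threshold for a bound that is
uniform in the dimension.

Our measures are limits of solutions of the finite systems (\ref{fix}), and we
do not have them in closed form. The exact values of $\kappa$ for the double
well and the linear potential remain open, as does the case of non-central
potentials.

\end{document}
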